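\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{THA}{Theorem A}
\newtheorem*{THB}{Theorem B}
\newtheorem*{THC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\hH}{\widehat{\mathcal H}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title{On the normality of Hessians of singular cubic hypersurfaces}
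\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14J70; Secondary: 14M12, 14J17, 14N05}
\keywords{Hessian, singular cubic, Thom--Sebastiani polynomial, gradient map}

\begin{abstract}
Let $V(f)\subset\bP^n$, $n\geq2$, be a cubic hypersurface with at most isolated singularities. We prove that its Hessian is irreducible and normal exactly when $f$ is not of Thom--Sebastiani type and every singular point has rank at least three. This removes the bound $n\leq5$ from a theorem of Bricalli, Favale and Pirola and extends it from smooth cubics to arbitrary isolated singularities. For cubics with any singular locus we give a necessary condition and a sufficient condition for normality, in terms of the fibres of the gradient map. The two conditions differ by one in a codimension.
\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $\bK$ of characteristic zero. To a cubic hypersurface $X=V(f)\subset\bP^n$, $n\geq2$, one attaches the determinant $h$ of the matrix of second derivatives of $f$, and the scheme $\cH_f=V(h)$. When we call $\cH_f$ reduced or normal, it is understood that $h\neq0$. A normal $\cH_f$ is irreducible, since it is connected.

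The form $f$ is \emph{of Thom--Sebastiani type} (TS) if, in suitable coordinates, it is a sum of two forms in complementary non-empty sets of variables. In that case $h$ factors and $\cH_f$ is not normal. For smooth cubic surfaces, Segre \cite{Seg} showed that only TS forms have reducible Hessian. Bricalli, Favale and Pirola \cite[Theorem A]{BFP2} proved that, for $X$ smooth and $n\leq5$, the Hessian is normal unless $f$ is TS, and they conjectured the same for all $n$. Further results on smooth cubics are in \cite{Bri}. The examples in \cite[Remark 4.2]{BFP2} show that smoothness cannot simply be dropped.

Our main result determines which isolated singularities can be allowed, in every dimension. The \emph{rank} of a singular point of $X$ is the rank of the quadratic part of a local equation. A \emph{node} is a singular point of rank $n$.

\begin{THA}
Let $n\geq2$ and let $X=V(f)\subset\bP^n$ be a cubic with at most isolated singularities. Then $\cH_f$ is irreducible and normal if and only if $f$ is not of TS type and every singular point of $X$ has rank at least $3$.
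\end{THA}

The conjecture of \cite{BFP2} is the case without singular points. The condition on the ranks is automatic for nodes if $n\geq3$, for $A_k$ singularities if $n\geq4$, and for all simple singularities if $n\geq5$.

To treat arbitrary singularities, consider the gradient map $\nabla f:\bK^{n+1}\to\bK^{n+1}$. Let $\Theta_f$ be the union of the affine lines on which $\nabla f$ is constant. Let $\cE_f$ be the union of $\Theta_f$ and of the irreducible surfaces on which $\nabla f$ is constant. Both are closed cones, and they are empty if $X$ is smooth. Codimensions are taken in $\bK^{n+1}$, with $\codim\emptyset=\infty$.

\begin{THB}
Let $n\geq2$ and let $f$ be any non-zero cubic form.
\begin{enumerate}[(a)]
\item $\cH_f$ is reduced if and only if $\codim\Theta_f\geq2$. If $\codim\Theta_f\geq3$, then $\cH_f$ is irreducible if and only if $f$ is not of TS type.
\item If $\cH_f$ is normal, then $f$ is not of TS type and $\codim\cE_f\geq3$.
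\item If $f$ is not of TS type and $\codim\cE_f\geq4$, then $\cH_f$ is normal.
\end{enumerate}
\end{THB}

For isolated singularities, $\codim\cE_f$ is the least rank of a singular point. So Theorem A says that the converse of (b) holds for them. We prove this converse for two more classes, in which the singular locus may have any dimension. The \emph{singular scheme} of $X$ is the scheme defined by the partial derivatives of $f$.

\begin{THC}
Assume that $X$ has at least one node, or that its singular scheme is smooth and non-empty. Then $\cH_f$ is normal if and only if $\codim\cE_f\geq3$. If the singular scheme is smooth of dimension $s\geq0$ and $n\geq2s+4$, then $\cH_f$ is normal.
\end{THC}

Example \ref{EX:solid} shows that Theorem A fails for cubics singular along a curve, and that $2s+4$ cannot be replaced by $2s+3$. We do not know whether the converse of Theorem B(b) holds for all cubics. The case left open is $\codim\cE_f=3$, outside the hypotheses of Theorems A and C.

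Let us describe the proofs. As in \cite{BFP2}, a non-normal Hessian produces a large family of \emph{triangles}, a notion due to Adler \cite{AR}. The irreducibility statement adapts the use of Noether's $AF+BG$ theorem by Kerner and Vinnikov \cite{KV} to split determinantal representations. For Theorem B(c) we show that the normalization of $\cH_f$ is unramified over a general $\bP^3$, and we apply a theorem of Fulton and Hansen \cite{FH}. This argument does not reach singular points of rank $3$. For those, we use the polar quadric of the point to show that the three vertices of a triangle move in the same variety. The tangent space to the family of triangles then carries two anticommuting operators, whose eigenspaces force positive-dimensional fibres of $\nabla f$. This leads to a contradiction.

Section \ref{SEC:prelim} contains the local computations. Section \ref{SEC:TS} proves parts (a) and (b) of Theorem B, and Section \ref{SEC:triangles} constructs the families of triangles. Section \ref{SEC:rank4} proves Theorem B(c), which gives Theorem A when no singular point has rank $3$. Section \ref{SEC:rank3} completes the proof of Theorem A, and Section \ref{SEC:nonisolated} proves Theorem C.

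\section{Preliminaries and first results}\label{SEC:prelim}

Put $V=\bK^{n+1}$. We use the multiplicative notation of the apolar ring, as in \cite{BFP1,BFP2}. Thus $(x,y,z)\mapsto xyz\in\bK$ is the symmetric trilinear form with $x^3=f(x)$, and $xy\in V^*$ is the linear form $z\mapsto xyz$. Up to non-zero constants, the Hessian matrix and the gradient map are
$$H(x):V\to V^*,\quad y\mapsto xy,\qquad\qquad \phi:V\to V^*,\quad x\mapsto x^2 .$$
We also regard $H(x)$ as a symmetric bilinear form. We set
$$h=\det H,\qquad K_x=\ker H(x)=\ker d\phi_x,\qquad \hH=\{h=0\}\subset V.$$
For a subspace $K\subset V$, we write $K^2$ for the span of the products of its elements and $K^\perp\subset V^*$ for its annihilator. The form $f$ is TS if and only if $V=V_1\oplus V_2$ with $V_i\neq0$ and $V_1V_2=0$.

A \emph{singular vector} is a vector $p\neq0$ with $p^2=0$. It represents a singular point of $X$, whose rank is the rank of $H(p)$. The map $\phi$ is constant on a line $x+\bK p$ if and only if $p^2=xp=0$. Hence
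$$\Theta_f=\bigcup_{p\text{ singular}}K_p,\qquad \cE_f=\Theta_f\cup\{x\mid \dim_x\phi^{-1}(x^2)\geq2\}.$$
In particular, $x\notin\Theta_f$ if and only if $K_x$ contains no singular vector.

For $x\in\hH$, expanding the determinant gives
\begin{equation}\label{EQ:initial}
h(x+v)=c\cdot\det\big(H(v)|_{K_x}\big)+(\text{terms of degree}>\dim K_x\text{ in }v),\qquad c\neq0 .
\end{equation}
If $K_x=\langle w\rangle$, this says that $dh_x$ is a non-zero multiple of $w^2$. Therefore
\begin{equation}\label{EQ:sing}
\Sing\hH:=\{h=dh=0\}=\Theta_f\cup\{x\mid\dim K_x\geq2\}\supseteq\cE_f .
\end{equation}
For smooth cubics this description is in \cite{AR,BFP1}.

Let $Y\subset V$ be an irreducible closed cone. We denote by $Y^\circ$ a sufficiently small smooth dense open subset, and by $\cK_Y\to Y^\circ$ the vector bundle with fibres $K_x$. Put
$$\delta(Y)=\dim(K_x\cap T_xY),\qquad x\in Y^\circ.$$
By generic smoothness, $\delta(Y)$ is the dimension of the general fibre of $\phi|_Y$.

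\begin{lemma}\label{LEM:tangent}
Let $x\in Y^\circ$.
\begin{enumerate}[(a)]
\item One has $K_x^2\subseteq(T_xY)^\perp$.
\item If $Y\not\subset\Theta_f$, then $\dim K_x\leq\dim K_x^2\leq\codim Y$.
\item Assume that $\dim K_x=\codim Y$ and $\delta(Y)=0$. Then the map $\cK_Y\to V$, $(x,k)\mapsto x+k$, is \'etale along the zero section. Near that section, $h(x+k)$ is a unit times $h_x(k)$, where $h_x$ is the Hessian determinant of $f|_{K_x}$. If $Y\not\subset\Theta_f$, the cubic $f|_{K_x}$ is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend $k\in K_x$ to a local section of $\cK_Y$ and differentiate $xk=0$ along $v\in T_xY$. We get $vk+x\dot k=0$. Evaluating on $k'\in K_x$ gives $vkk'=0$.

(b) The fibre of $\phi:K_x\to K_x^2$ over $0$ is a point, so $\dim K_x\leq\dim K_x^2$. The other inequality follows from (a).

(c) We have $V=T_xY\oplus K_x$, which gives the first assertion. By (a), the two summands are orthogonal for $H(x+k)$. On $T_xY$ this form is non-degenerate for $k=0$, and on $K_x$ it equals $H(k)$. This gives the factorization. Finally, if $k\in K_x$ and $k^2$ vanishes on $K_x$, then $k^2=0$ by (a).
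\end{proof}

By a \emph{branch} of $\hH$ at $x$ we mean an irreducible component of its formal germ.

\begin{lemma}\label{LEM:corank2}
Let $x\notin\Theta_f$ with $\dim K_x=2$.
\begin{enumerate}[(a)]
\item Either $\dim K_x^2=3$, or $K_x$ has a basis $y,z$ with $yz=0$ and $y^2,z^2$ independent. Such a basis is unique up to order and rescaling.
\item The quadratic part of $h$ at $x$ has rank at least $2$. At $x$, the hypersurface $\hH$ is either normal or the union of two smooth branches.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $\mathrm{Sym}^2K_x\to K_x^2$ contains no non-zero square. So it is zero, or it is spanned by a product of two independent vectors. This is (a). By \eqref{EQ:initial}, the quadratic part of $h$ has rank $3$ in the first case, and it is a multiple of $(vy^2)(vz^2)$ in the second.

By the splitting lemma, $h=ab+\gamma$ in suitable formal coordinates, where $\gamma$ does not involve $a$ and $b$. If $\gamma=0$, there are two smooth branches. Otherwise the singular locus lies in $\{a=b=\gamma=0\}$, and Serre's criterion gives normality.
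\end{proof}

\begin{lemma}\label{LEM:infinity}
Let $F\subset\phi^{-1}(\xi)$ be an irreducible curve and let $[p]$ be one of its points at infinity. Then $p^2=0$, $\xi(p)=0$, and $f$ is constant on $F$.
\end{lemma}

\begin{proof}
Along $F$ we have $u\,du=0$, so $\xi(du)=u^2du=0$. Thus $f(u)=\xi(u)$ is constant. Now take leading terms of $u^2$ and $\xi(u)$ along a branch at infinity.
\end{proof}

\section{Reducible Hessians and TS polynomials}\label{SEC:TS}

\begin{proof}[Proof of Theorem B(a) and (b)]
If $f$ is TS, then $H$ is block diagonal, so $h$ is zero or reducible. Together with \eqref{EQ:sing}, this proves (b).

By \eqref{EQ:sing} and Lemma \ref{LEM:tangent}(b), a component of $\Sing\hH$ not contained in $\Theta_f$ has codimension at least $2$. This proves the criterion for reducedness.

Assume now that $\codim\Theta_f\geq3$ and $h=h_1h_2$, with $h_1,h_2$ non-constant. The factors are coprime, because $h$ is reduced. Let $x$ be a general point of a component of $\{h_1=h_2=0\}$. Then $x\notin\Theta_f$, and $\dim K_x=2$ by \eqref{EQ:sing} and Lemma \ref{LEM:tangent}(b). By Lemma \ref{LEM:corank2}(b), the differentials $dh_1$ and $dh_2$ are independent at $x$. So the complete intersection ideal $(h_1,h_2)$ is generically reduced, hence radical.

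The adjugate matrix of $H$ vanishes at all such points $x$. Following the idea of \cite{KV}, we can therefore write
$$\adj H=h_2A_1+h_1A_2,$$
where $A_i$ is a symmetric matrix of forms of degree $\deg h_i-1$. Multiplying by $H$ and comparing degrees, we find a constant matrix $P$ such that
$$A_1H=h_1P,\qquad A_2H=h_2(I-P).$$
The matrix $HP=HA_1H/h_1$ is symmetric, that is, $P$ lies in Harrison's centre of $f$ \cite{Har}. In our notation, $(Py)z=y(Pz)$ for all $y,z\in V$.

If $x$ is general in $\{h_2=0\}$ and $w\in K_x$, the first identity gives $Pw=0$. In the same way, the second identity shows that $1$ is an eigenvalue of $P$. Hence $V_1=\ker P^{n+1}$ and $V_2=\Ima P^{n+1}$ are non-zero complementary subspaces. They satisfy $V_1V_2=0$, so $f$ is TS.
\end{proof}

\section{Families of triangles}\label{SEC:triangles}

In this section we assume that $\codim\Theta_f\geq3$ and that $f$ is not TS. Then $\hH$ is reduced and irreducible. Let $\cS$ be the closure of the union of the lines $K_u$, where $u$ runs over the smooth points of $\hH$. It is an irreducible cone.

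\begin{lemma}\label{LEM:span}
The cone $\cS$ spans $V$.
\end{lemma}

\begin{proof}
Suppose that $\ell\in V^*$ vanishes on $\cS$. Then $(\adj H)\ell$ vanishes on $\hH$. Its entries have degree $n<\deg h$, so it is identically zero. Hence $\ell=0$.
\end{proof}

\begin{lemma}\label{LEM:delta}
Let $Y\not\subset\cE_f$ be an irreducible closed cone of codimension $c\in\{2,3\}$, and assume that $\dim K_x=c$ for $x\in Y^\circ$. Then $\delta(Y)=0$.
\end{lemma}

\begin{proof}
Since $Y\not\subset\cE_f$, we have $\delta(Y)\leq1$. Suppose that $\delta(Y)=1$. Write $K=K_x$, $T=T_xY$ and $K\cap T=\langle k_0\rangle$. By Lemma \ref{LEM:tangent}, $K^2=T^\perp$. It follows that $k_0K$ lies in the line $(K+T)^\perp$. This line is spanned by $k_0^2\neq0$, and in particular $k_0^3=0$. Hence
$$K'=\{k\in K\mid kk_0=0\}$$
is a complement of $\langle k_0\rangle$ in $K$.

As $K'\cap T=0$, the points $x+k$ with $x\in Y^\circ$ and $k\in K'$ fill a set of dimension $n$. The kernel at $x+k$ contains $k_0$. So this set is dense in $\hH$, and $f$ vanishes on $\cS$. We will now find a vector $k\in\cS$ with $k^3\neq0$.

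The cubic $f|_{K'}$ is smooth. Indeed, if $0\neq k\in K'$ and $k^2$ vanishes on $K'$, then $k^2\in(K+T)^\perp$. So $k^2=-\lambda^2k_0^2$ for some $\lambda$, and $k+\lambda k_0\in K$ would be a singular vector.

We claim that, for some $v\in V$, the kernel of $H(v)|_K$ is spanned by a vector $k$ with $k^3\neq0$. If $c=2$, take a generator $k$ of $K'$ and choose $v$ with $vk_0^2=1$ and $vk^2=0$. If $c=3$, choose a basis of $K'$ with $f(t_1k_1+t_2k_2)=t_1^3+t_2^3$. Then $k_1k_2=\epsilon k_0^2$ for some $\epsilon\in\bK$, and $k_0^2,k_1^2,k_2^2$ is a basis of $K^2$. Fix $\lambda\neq0$ with $\lambda^3\neq\epsilon^3$, and choose $v$ with
$$(vk_0^2,\ vk_1^2,\ vk_2^2)=(1,\ \lambda,\ \epsilon^2/\lambda).$$
Then $k=\epsilon k_1-\lambda k_2$ has the required property.

The polynomial $\det H(\cdot)|_K$ vanishes at $v$, and its differential there is a non-zero multiple of $k^2$. By \eqref{EQ:initial}, $v$ lies in the tangent cone of $\hH$ at $x$. So there is a formal arc $x(t)=x+t^mv+\cdots$ in $\hH$ whose generic point is a smooth point of $\hH$. Let $w(t)$ span its kernel, with $w(0)\neq0$. Then $w(0)\in K\cap\cS$. For $k'\in K$, the coefficient of $t^m$ in $x(t)w(t)k'=0$ gives $vw(0)k'=0$. Thus $w(0)$ is a multiple of $k$, which is the desired contradiction.
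\end{proof}

A \emph{triangle} is a triple $(x,y,z)$ of independent vectors with $xy=xz=yz=0$.

\begin{proposition}\label{PROP:triangles}
Assume in addition that $\codim\cE_f\geq3$, and let $Z$ be a component of $\Sing\hH$ of codimension $2$. Then there is an irreducible family $\cF\subset V^3$ of triangles, of dimension $n+1$ and stable under rescaling each vertex, such that:
\begin{enumerate}[(a)]
\item $x$ runs over a dense subset of $Z$, and $K_x=\langle y,z\rangle$, $(T_xZ)^\perp=\langle y^2,z^2\rangle$, $y^3\neq0$, $z^3\neq0$;
\item the map $\cF\to V$, $(x,y,z)\mapsto x+y+z$, is dominant;
\item each of $y$ and $z$ runs over a dense subset of $\cS$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $Z^\circ$ stable under rescaling. By \eqref{EQ:sing} and Lemma \ref{LEM:tangent}, for $x\in Z^\circ$ we have $\dim K_x=2$ and $K_x^2=(T_xZ)^\perp$. The bases given by Lemma \ref{LEM:corank2}(a) form a $(\bK^*)^2$-bundle over an \'etale double cover of $Z^\circ$. Let $\cF$ be a component of this bundle. Note that $x\notin K_x$, so its elements are triangles.

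Lemma \ref{LEM:delta} gives $V=T_xZ\oplus K_x$, which proves (b). Since $y,z\notin T_xZ$ and $y^2z=yz^2=0$, it also proves (a). The points $x+z$ fill a set of dimension $n$, and $y\in K_{x+z}$. So this set is dense in $\hH$, which gives (c) for $y$. The same argument applies to $z$.
\end{proof}

\section{Proof of the main theorem: singular points of rank at least four}\label{SEC:rank4}

We will use the following result; see also \cite[\S5]{FL}.

\begin{theorem}[Fulton--Hansen \cite{FH}]\label{THM:FH}
An unramified morphism from an irreducible projective variety of dimension $d$ to $\bP^r$, with $r<2d$, is a closed embedding.
\end{theorem}

\begin{proof}[Proof of Theorem B(c)]
If $n=2$, then $X$ is smooth. A singular point $[x]$ of $\cH_f$ would give $V=\langle x\rangle\oplus K_x$, so $f$ would be TS. Let $n\geq3$. By Theorem B(a), $\cH_f$ is reduced and irreducible. Let $\nu:\widetilde\cH\to\cH_f$ be its normalization.

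We claim that the image of the ramification locus of $\nu$ has codimension at least $4$ in $\bP^n$. Otherwise, let $Y$ be the cone over one of its components of codimension at most $3$, and let $x\in Y^\circ$. Then $Y\not\subset\cE_f$, and $\dim K_x\leq\codim Y\leq3$ by Lemma \ref{LEM:tangent}(b). Normalization commutes with completion, so we get a contradiction once we show that all branches of $\hH$ at $x$ are normal.

If $\dim K_x\leq2$, this follows from \eqref{EQ:sing} and Lemma \ref{LEM:corank2}. If $\dim K_x=3$, then $\delta(Y)=0$ by Lemma \ref{LEM:delta}. By Lemma \ref{LEM:tangent}(c), \'etale locally at $x$, the hypersurface $\hH$ is the family over $Y^\circ$ of the cones over the Hessians of the smooth plane cubics $f|_{K_x}$. The Hessian of a smooth plane cubic is either smooth or a union of three non-concurrent lines (see \cite[Lemma 5.14]{CO}). We may assume that the same alternative holds on all of $Y^\circ$. In the first case the family is singular only along the zero section, so it is normal. In the second case it has three smooth branches. This proves the claim.

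Let $\Pi\subset\bP^n$ be a general $3$-plane. By Bertini's irreducibility theorem \cite[\S1]{FL}, $\nu^{-1}(\Pi)$ is an irreducible surface. By the claim, it is unramified over $\Pi$. So it maps injectively to $\Pi$, by Theorem \ref{THM:FH}.

If $\cH_f$ were not normal, $\Sing\hH$ would have a component of codimension $2$. By Lemmas \ref{LEM:tangent}(b) and \ref{LEM:corank2}(b), there would be two branches at each point of a dense open subset of it. Such points have two preimages under $\nu$, and some of them lie in $\Pi$. This is a contradiction.
\end{proof}

Suppose now that $X$ has at most isolated singularities. The points at infinity of a fibre of $\phi$ are singular points of $X$, so all fibres have dimension at most $1$. Hence $\cE_f=\Theta_f$ is a finite union of spaces $K_p$, and its codimension is the least rank of a singular point. Thus Theorem B(b) gives the ``only if'' part of Theorem A. Theorem B(c) gives the ``if'' part when every singular point has rank at least $4$.

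\section{Proof of the main theorem: singular points of rank three}\label{SEC:rank3}

Throughout this section, $X$ has isolated singularities, all of rank at least $3$, and $f$ is not TS. So the results of Section \ref{SEC:triangles} apply. By Lemma \ref{LEM:infinity} and the last paragraph, the fibres of $\phi$ have the following property:
\begin{equation}\label{EQ:fibres}
\begin{gathered}
\dim\phi^{-1}(\xi)\leq1\text{ for every }\xi,\text{ and }\phi^{-1}(\xi)\text{ is finite}\\
\text{unless }\xi(p)=0\text{ for some singular vector }p.
\end{gathered}
\end{equation}

\begin{lemma}\label{LEM:polar}
If $w\in\cS$ is general, then $pw^2\neq0$ for every singular vector $p$.
\end{lemma}

\begin{proof}
There are finitely many singular points, so we may fix $p$. Suppose that $pw^2=0$ on $\cS$. By \eqref{EQ:initial}, the derivative $\partial_ph$ vanishes on $\hH$, so it is zero. Then $h(u+tp)$ does not depend on $t$. Hence, for general $u\in V$, the operator $A=H(u)^{-1}H(p)$ is nilpotent.

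This operator is self-adjoint for the form $b=H(u)$. It satisfies $\ker A=K_p$ and $Au=p$. In particular, $\ker A\cap\Ima A$ is the radical of $b|_{K_p}$, which contains $p$. As $u$ varies, the forms $H(u)|_{K_p}$ make up a linear system with base locus $\{k\in K_p\mid k^2=0\}$. This base locus is $\langle p\rangle$, since any other vector in it would span with $p$ a line of singular points of $X$. By Bertini's theorem, $\ker A\cap\Ima A=\langle p\rangle$.

So $A$ has exactly one Jordan block of size greater than $1$. As $A$ has rank at least $3$, we can write $p=A^2v$ for some $v$. Then
$$pu^2=b(u,A^2v)=b(A^2u,v)=b(Ap,v)=0.$$
This is false for general $u$, because $H(p)\neq0$.
\end{proof}

To finish the proof of Theorem A, suppose that some singular vector $q$ has rank $3$ and that $\cH_f$ is not normal. Take $Z$ and $\cF$ as in Proposition \ref{PROP:triangles}.

\begin{lemma}\label{LEM:ZS}
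One has $Z=\cS$.
\end{lemma}

\begin{proof}
Let $W$ be the closure of $\{y+z\mid(x,y,z)\in\cF\}$. It is an irreducible cone containing $\cS$. By Lemma \ref{LEM:polar} and \eqref{EQ:fibres}, the fibre $\phi^{-1}(c^2)$ is finite for general $c\in W$. So $\delta(W)=0$, and $\dim\cK_W\leq n+1$. Consider the rational map
$$\cF\dashrightarrow\cK_W,\qquad(x,y,z)\mapsto(y+z,x).$$
Its composition with the sum map $\cK_W\to V$ is dominant. Hence the map itself is dominant, and $d:=\dim K_c=\codim W$.

Fix a general $c\in W$. If $c=y+z$ and $yz=0$, then $y-z\in\phi^{-1}(c^2)$. So only finitely many such pairs $(y,z)$ exist. On the other hand, $x$ runs over a dense subset of $K_c$. Therefore one of these pairs, coming from a general triangle, satisfies $yK_c=zK_c=0$.

For the form $H(q)$, the vectors $y$ and $z$ are orthogonal to each other and to $K_c$. They are not isotropic, by Lemma \ref{LEM:polar}. Since $H(q)$ has rank $3$, its restriction to $K_c$ has rank at most $1$. Write this restriction as $\ell^2$, with $\ell\in K_c^*$.

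Now apply Lemma \ref{LEM:tangent}(c) to $W$, and consider the hypersurface
$$I=\{(c,v)\in\cK_W\mid h_c(v)=0\}.$$
Each component of $I$ is stable under rescaling $v$, so it meets the zero section. Near that section, $I$ is \'etale over $\hH$. Thus $I$ is reduced and each of its components dominates $\hH$.

Consequently, for general $c$, the polynomial $h_c$ is reduced, and at a general point $v$ of any component of $\{h_c=0\}$ we have $K_{c+v}=\langle w\rangle$ with $qw^2\neq0$. Moreover $w\in K_c$ and $vw=0$. Indeed, a non-zero vector $k$ in the kernel of $H(v)|_{K_c}$ satisfies $vk=0$, by Lemma \ref{LEM:tangent}(a) and because $V=T_cW\oplus K_c$; so $k$ spans $K_{c+v}$. We obtain
$$\ell(w)^2=qw^2\neq0,\qquad \ell(v)\ell(w)=qvw=0.$$
So $\ell\neq0$, and the reduced polynomial $h_c$, of degree $d\geq1$, vanishes only on $\{\ell=0\}$. Hence $d=1$ and $W=\hH$. For a general triangle, $x$ then spans the kernel at the general point $y+z$ of $\hH$. Thus $Z=\cS$.
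\end{proof}

\subsection{The end of the proof}
By Lemma \ref{LEM:ZS}, all three vertices of a general triangle in $\cF$ are general points of $Z=\cS$. Their kernels have dimension $2$, their cubes are non-zero, and
\begin{equation}\label{EQ:nonzero}
px^2\neq0,\quad py^2\neq0,\quad pz^2\neq0\qquad\text{for every singular vector }p.
\end{equation}
Let $M$ be a small dense open subset of a component of $\{x^3=y^3=z^3=1\}\subset\cF$. It is smooth of dimension $n-2$, and it is \'etale over $Z\cap\{f=1\}$ through the first vertex.

At a point of $M$, let $U\subset V$ be the common kernel of $x^2,y^2,z^2$. Then $V=\langle x,y,z\rangle\oplus U$, and multiplication by any vertex maps $U$ isomorphically onto $\langle x,y,z\rangle^\perp$. So $\langle v,v'\rangle_x=xvv'$ is a non-degenerate form on $U$, and the equations
$$x\,R_1v=yv,\qquad x\,R_2v=zv$$
define invertible self-adjoint operators $R_1,R_2$ on $U$.

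A tangent vector $(\dot x,\dot y,\dot z)$ to $M$ lies in $U^3$, and $\dot x=v$ can be any vector of $U$. Differentiating $xy=xz=0$ gives $\dot y=-R_1v$ and $\dot z=-R_2v$. Differentiating $yz=0$ then gives
\begin{equation}\label{EQ:anti}
R_1R_2+R_2R_1=0 .
\end{equation}
Taking determinants, we see that every subspace stable under $R_1$ and $R_2$ has even dimension. Also, $R_1^2$ and $R_2^2$ commute with $R_1$ and $R_2$. After replacing $M$ by an irreducible \'etale cover of an open subset, we may assume that the joint eigenvalues $(\alpha,\beta)$ of $(R_1^2,R_2^2)$ are regular functions, and that the joint eigenspaces $U_{\alpha\beta}$ form vector bundles. These eigenspaces have dimension at least $2$.

Consider the morphism
$$\mu:M\times\bK^3\to V^*,\qquad \mu=t_0x^2+t_1y^2+t_2z^2 .$$
Its differential is
\begin{equation}\label{EQ:dmu}
d\mu(v,\dot t)=\dot t_0x^2+\dot t_1y^2+\dot t_2z^2+2x\,(t_0-t_1R_1^2-t_2R_2^2)v .
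\end{equation}
Since $V^*=\langle x^2,y^2,z^2\rangle\oplus xU$, we can identify $\ker d\mu$ with the subspace $\ker(t_0-t_1R_1^2-t_2R_2^2)$ of $U$. By self-adjointness, $\Ima d\mu$ is the annihilator of this subspace.

\medskip
\noindent\textbf{Claim 1.} \emph{For $\xi\neq0$, the fibre $\mu^{-1}(\xi)$ has dimension at most $2$. It is finite unless $\xi(p)=0$ for some singular vector $p$.}

On the part of the fibre where $t_0\neq0$, the vectors
$$u_\pm=\pm\sqrt{t_0}\,x+\sqrt{t_1}\,y+\sqrt{t_2}\,z$$
lie in $\phi^{-1}(\xi)$, and they determine $[x]=[u_+-u_-]$. By Lemma \ref{LEM:corank2}(a), $[x]$ determines the point of $M$ up to finitely many choices, and then $\xi$ determines $t$. The same holds where $t_1\neq0$ or $t_2\neq0$, using $y$ or $z$ in place of $x$. The claim follows from \eqref{EQ:fibres}.

\medskip
\noindent\textbf{Claim 2.} \emph{Let $(\alpha,\beta)$ be a joint eigenvalue, and let $D=\{t_0=\alpha t_1+\beta t_2\}\subset M\times\bK^3$. Then, for some singular vector $p$, the function $\mu(p)$ is a unit times $t_0-\alpha t_1-\beta t_2$. At a general point of $D$ one has $\ker d\mu=U_{\alpha\beta}$, and this space has dimension $2$.}

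Along the smooth irreducible hypersurface $D$ we have $U_{\alpha\beta}\subseteq\ker d\mu$. So the differential of $\mu|_D$ is nowhere injective, and the general fibre of $\mu|_D$ has positive dimension. By Claim 1, $\mu(D)\subset p^\perp$ for some singular vector $p$. The function
$$\mu(p)=t_0\,px^2+t_1\,py^2+t_2\,pz^2$$
is linear in $t$, so the first assertion follows from \eqref{EQ:nonzero}. It implies that $\ker d\mu$ is tangent to $D$. Hence the general fibre of $\mu|_D$ has dimension $\dim\ker d\mu$, which is at most $2$ by Claim 1.

\medskip
\noindent\textbf{Claim 3.} \emph{There is only one joint eigenvalue.}

Suppose that $(\alpha',\beta')$ is another one, with hypersurface $D'$ and singular vector $p'$. After shrinking $M$, the intersection $D\cap D'$ is a line bundle over $M$, cut out transversally by $\mu(p)$ and $\mu(p')$. So $\ker d\mu$ is tangent to it. Along $D\cap D'$ this kernel contains $U_{\alpha\beta}\oplus U_{\alpha'\beta'}$. The general fibre of the non-zero map $\mu|_{D\cap D'}$ then has dimension at least $4$, against Claim 1.

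\medskip
Write $U_0=U_{\alpha\beta}$. At a general point of $D$, the differential of $\mu|_D$ has image $U_0^\perp\cap p^\perp$. Also $p\notin U$, by \eqref{EQ:nonzero}. So the $3$-dimensional space
$$\Lambda=U_0\oplus\langle p\rangle$$
is the annihilator of the tangent space to $\overline{\mu(D)}$ at the image point $\xi$, and it depends only on $\xi$. Let $\Sigma$ be a small dense open subset of a component of a general fibre of $\mu|_D$. On the surface $\Sigma$, both $t$ and $\Lambda$ are constant, $t_0\neq0$, and $dx,dy,dz$ take values in $U_0\subset\Lambda$.

\medskip
\noindent\textbf{Claim 4.} \emph{One has $U_0=U$.}

The radical of $\langle\ ,\ \rangle_x$ on $U_0$ is stable under $R_1$ and $R_2$, so it is $0$ or $U_0$. Suppose that it is $U_0$. The linear form $\rho=x^2|_\Lambda$ has kernel $U_0$. Its derivative along $v\in U_0$ is $2xv|_\Lambda$, which vanishes on $U_0$ and is therefore a multiple of $\rho$. So $U_0$ is constant on $\Sigma$.

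Each of the maps $u_\pm:\Sigma\to\phi^{-1}(\xi)$ then has its image in a translate of $U_0$. At least one of them is non-constant, because $x$ is non-constant. By Lemma \ref{LEM:infinity}, $U_0$ contains a singular vector. This contradicts \eqref{EQ:nonzero}, since $x^2$ vanishes on $U_0$.

So the form is non-degenerate on $U_0$. The orthogonal complement of $U_0$ in $U$ is stable under $R_1$ and $R_2$. By Claim 3 it contains no joint eigenvector of $R_1^2$ and $R_2^2$. Hence it is zero, and the claim is proved.

\medskip
It follows that $\dim V=5$, that $\dim M=2$, and that $\Sigma$ dominates $M$. On $\Sigma$, the vertex $x$ stays in a translate of $\Lambda$. So the cone $Z=\cS$ lies in a subspace of dimension at most $4$. This contradicts Lemma \ref{LEM:span} and completes the proof of Theorem A. \qed

\begin{remark}
A node of a plane cubic has rank $2$, so the Hessian of a nodal plane cubic is not normal. This agrees with \cite[Lemma 5.14]{CO}. The nodal curve should therefore be removed from the normal examples listed in Remark 4.2 of the arXiv version of \cite{BFP2}.
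\end{remark}

\section{Cubics with non-isolated singularities}\label{SEC:nonisolated}

Let $G\subset\bP(V)\times\bP(V^*)$ be the closure of the graph of $[x]\mapsto[x^2]$, that is, the blow-up of $\bP(V)$ along the singular scheme. Let $\psi:G\to\bP(V^*)$ be the second projection.

Let $S\subset V$ be the cone over a generically reduced component of the singular scheme. At a smooth point $p\in S$ of the affine singular scheme we have $K_p=T_pS$, so $pV=(T_pS)^\perp$. Hence, over such points, $G$ is smooth and its exceptional divisor is the conormal variety $\cN$ of $\bP(S)$. The image $\psi(\cN)$ is the dual variety; we denote its cone by $S^\vee\subset V^*$.

\begin{proposition}\label{PROP:escape}
Assume that $\codim\cE_f\geq3$, and that $S^\vee$ is a hypersurface for some $S$ as above. Then $\cH_f$ is normal.
\end{proposition}

\begin{proof}
First, $f$ is not TS. Otherwise the affine singular scheme would be the product of those of the two summands, and $S=S_1\times S_2$ with each $S_i$ a generically reduced component. The equations are quadratic, so neither $S_i$ is the origin. Then $S^\vee=S_1^\vee\times S_2^\vee$ would have codimension at least $2$.

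Next, $\psi$ is \'etale at a general point $([p],[pe])$ of $\cN$, where $e\in V$ is general. Indeed, by biduality $\cN\to\bP(S^\vee)$ is birational, and the tangent hyperplane to $S^\vee$ at $pe$ is $p^\perp$. The arc $[p+te]$ is sent to $[2pe+te^2]$, which is transversal to $\bP(S^\vee)$ because $pe^2\neq0$.

Let $\eta$ be a reduced equation of $S^\vee$. Choose linear functions $\xi_1,\dots,\xi_n$ on $V^*$ such that $\eta,\xi_1,\dots,\xi_n$ are \'etale coordinates at the generic point of $S^\vee$. They give an embedding of $\bK(V^*)$ in the algebraically closed field $L$ of Puiseux series in $\eta$ over $\overline{\bK(S^\vee)}$. The coordinate derivations act termwise on $L$. Let $\xi\in V^*(L)$ be the generic point. We claim that, up to sign, exactly one solution $u\in V(L)$ of $u^2=\xi$ has a pole.

Let $u$ be a solution and put $g=u^3$. From $d\xi=2u\,du$ we get $dg=\frac32\,d\xi(u)$. Viewing differentials of functions on $V^*$ as vectors of $V$, this reads
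$$\tfrac32\,u=\frac{\partial g}{\partial\eta}\,d\eta+\sum_i\frac{\partial g}{\partial\xi_i}\,d\xi_i .$$
If $u$ has a pole, then the least non-zero exponent $\gamma$ occurring in $g$ satisfies $\gamma<1$. The coefficient of $d\eta$ has order $\gamma-1$, while the other coefficients have order at least $\min(0,\gamma)>\gamma-1$. So the point $([u],[\xi])\in G(L)$ specializes to $([d\eta],[\xi])|_{\eta=0}$. By biduality, this is the generic point of $\cN$.

As $\psi$ is \'etale there, Hensel's lemma gives exactly one point of $G(L)$ over $[\xi]$ with this specialization. It yields a pair of solutions $\pm u$. They do have a pole, for otherwise $\xi=u^2$ would specialize to $0$. This proves the claim.

Let $u$ be a solution with a pole. It is a generic point of $V$, because $\xi$ is a generic point of $V^*$. If $\cH_f$ were not normal, Proposition \ref{PROP:triangles}(b) would give $u=x+y+z$ for a triangle defined over $L$. The vectors
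$$x-y-z,\qquad -x+y-z,\qquad -x-y+z$$
would be solutions different from $\pm u$, so they would have no pole. But their sum is $-u$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
The condition $\codim\cE_f\geq3$ is necessary by Theorem B(b). Assume that it holds. A node is a reduced point of the singular scheme and its dual is a hyperplane, so Proposition \ref{PROP:escape} applies if $X$ has a node.

Suppose that the singular scheme is smooth and non-empty, and that none of its components has a hypersurface as dual variety. Then a general line $\ell\subset\bP(V^*)$ misses the image of the exceptional divisor of $G$. Pull back the $n-1$ equations of $\ell$ to quadrics in $\bP^n$. Their intersection is the disjoint union of $\Sing X$ and the image of $\psi^{-1}(\ell)$. Both sets are closed and non-empty, the second because $h\neq0$. This is impossible, since an intersection of $n-1$ hypersurfaces in $\bP^n$ is connected. So Proposition \ref{PROP:escape} applies again.

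It remains to prove that $\codim\cE_f\geq3$ when the singular scheme is smooth of dimension $s$ and $n\geq2s+4$. Here $\Theta_f$ is the cone over the tangent variety of $\Sing X$. So $\dim\Theta_f\leq2s+1$, and $\cH_f$ is reduced. Suppose that $\cE_f$ has a component $Z$ of codimension at most $2$. By \eqref{EQ:sing} its codimension is $2$, and $Z\not\subset\Theta_f$.

We show that $f$ vanishes on $Z$. Let $F$ be an irreducible curve in a fibre of $\phi$, and let $u=t^{-m}\hat u(t)$ be a branch at infinity, with $m>0$ and $\hat u(0)\neq0$. The ideal $J$ of the singular scheme has order at least $2m$ along $\hat u$. Since this scheme is smooth, locally $f\in J^2$. So $f(u)=t^{-3m}f(\hat u)$ has positive order. By Lemma \ref{LEM:infinity}, $f$ vanishes on $F$. Such curves cover $Z$.

For $x\in Z^\circ$ we conclude that $x^2\in(T_xZ)^\perp$. By Lemmas \ref{LEM:tangent} and \ref{LEM:corank2}(a), this space is $\langle y^2,z^2\rangle$, where $y,z\in K_x$ and $yz=0$. So $x^2=-k^2$ for some $k\in K_x$. Then $(x\pm k)^2=0$, and $2x$ is a sum of two singular vectors. Hence $n-1=\dim Z\leq2s+2$, against our hypothesis.
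\end{proof}

\begin{example}\label{EX:solid}
Let $n=5$ and $f=x_0q_0+x_1q_1$, with $q_0,q_1$ general quadrics. By Bertini's theorem, $X$ is smooth away from $\{x_0=x_1=0\}$. Its singular scheme is the smooth quartic curve $\{x_0=x_1=q_0=q_1=0\}$, and all singular points have rank $4$. The dual of this curve is a hypersurface, so $f$ is not TS, as in the proof of Proposition \ref{PROP:escape}. Moreover $\codim\Theta_f=3$, so $\cH_f$ is reduced and irreducible.

However, $\phi$ maps the $4$-dimensional space $\{x_0=x_1=0\}\subset V$ into a plane. This space is therefore contained in $\cE_f$, and $\cH_f$ is not normal. Thus Theorem A needs the singularities to be isolated, the bound $2s+4$ cannot be lowered to $2s+3$, and $\cE_f$ cannot be replaced by $\Theta_f$ in Theorem C.
\end{example}

\end{document}
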